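\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\CycLat}{\operatorname{CycLat}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title[An elementary route to NP families]
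{An Elementary Route to\\ Nevanlinna-Pick Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson and Hamilton proved that a dual algebra of multipliers with property
$\bA_1(1)$ has a Nevanlinna-Pick family of kernels, one for each cyclic
subspace, and that the hypothesis is automatic on a complete NP space.
We give short proofs of both statements.
The Pick criterion is read off from a separating hyperplane in $\bC^n$,
without passing through quotient norms.
Property $\bA_1(1)$ comes from a Schur-type iteration which uses neither
Fock space nor any form of Beurling's theorem.
The same iteration handles matrix data.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S:intro}

By Pick's theorem, values $w_1,\dots,w_n$ are attained at distinct points
$z_1,\dots,z_n$ of the disk by a function in the unit ball of $H^\infty$
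exactly when
\[
 \left[ \frac{1-w_i\ol{w_j}}{1-z_i\ol{z_j}} \right] \ge 0 .
\]
Sarason \cite{Sar67} derived this from duality and the factorization of $H^1$
functions. For other algebras one matrix may not be enough. Families of kernels
are needed on multiply connected domains, as Abrahamse found \cite{Abr79}, and
already for the algebra $\{f\in H^\infty : f'(0)=0\}$ \cite{DPRS09}.
General theorems of this kind were obtained by Cole, Lewis and Wermer
\cite{CLW92} and by McCullough \cite{McC96}.

Davidson and Hamilton \cite{DH11} considered a unital weak-$*$ closed algebra
$\fA$ of multipliers on a reproducing kernel Hilbert space $H$.
Their main theorem says that if $\fA$ has the factorization property
$\bA_1(1)$, then the kernels of its cyclic invariant subspaces form a
Nevanlinna-Pick (NP) family. That is, positivity of all the corresponding Pick
matrices is equivalent to interpolation in the unit ball of $\fA$.
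They went on to verify the hypothesis for every such algebra on a complete NP
space. The purpose of this note is to simplify both steps.

In \cite{DH11}, the Pick criterion is reached through a formula for the
distance to an ideal in terms of compressions to semi-invariant subspaces.
One then finds a basis of kernels for each of these subspaces, converts the
norm of the compression into a Pick matrix, and uses attainment of the distance
(see Lemmas 2.1, 2.6, 2.8 and Theorems 2.11, 3.3 there).
Theorem~\ref{T:pick} below bypasses this chain. We factor a functional
$f\mapsto\sum c_if(\lambda_i)$ as $\ip{fh,y}$, and cut $y$ into $n$ pieces with
Lagrange interpolants. The pieces are multiples of the kernels, and the
Cauchy--Schwarz inequality finishes the proof.

The distance formula \cite[Theorem~3.3]{DH11} holds for arbitrary ideals in
arbitrary dual algebras with $\bA_1(1)$, and Theorem~\ref{T:dist} proves it in
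that generality. For this formula taken alone, the original duality argument is
already short. We reduce it to one chain of inequalities, but claim no new idea
for it.

The largest saving is in Section~\ref{S:CNP}, on complete NP spaces.
The proof of $\bA_1(1)$ in \cite{DH11} follows Arias and Popescu \cite{AP00}.
It rests on three theorems about the noncommutative analytic Toeplitz algebra
$\fL_d$ on full Fock space: the multiplier algebra is a quotient of $\fL_d$
\cite{DP98}, the algebra $\fL_d$ has $\bA_1(1)$ \cite{DP99}, and its invariant
subspaces obey a Beurling theorem \cite{AP95,DP99}.
The extensions in \cite{HR11,DS18} take the same route.
The shortest earlier proof that we know is that of Aleman, Hartz, McCarthy and
Richter \cite{AHMR}. They deduce $\bA_1(1)$ from a factorization theorem of Jury
and Martin \cite{JM19}, which is itself proved by lifting to Fock space and
applying the noncommutative Beurling theorem.

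We keep that deduction, and prove the required factorization directly
(Theorem~\ref{T:factor}). Rotate a vector-valued function so that all its
coordinates but the first vanish at a base point, divide out those zeros, and
repeat. The Hilbert space norm stays fixed while the norm of each value
increases, and this forces the extra coordinates to tend to zero.
On the disk, rotating and shifting is the familiar step of the Schur algorithm
for spectral factorization; see \cite{SK01}. Hartz \cite{Har23} used a Schur
algorithm for multipliers of complete NP spaces to prove the column-row
property, with a result of Jury and Martin as one of the inputs.
We have not found the present argument in the literature.
In Section~\ref{S:matrix} it is applied to matrix interpolation.

Beyond basic functional analysis, the only result quoted without proof is the
standard formula for a complete NP kernel (Theorem~\ref{T:MQ}), which is often
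taken as the definition. It is not needed before Section~\ref{S:CNP}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kernels on Cyclic Subspaces}\label{S:kernels}

A \emph{dual algebra} is a unital weak-$*$ closed subalgebra $\fA$ of $\B(H)$.
Its invariant subspaces form $\Lat\fA$, and those of the form
$\fA[h]=\ol{\fA h}$ form $\CycLat\fA$.
For an ideal $\fJ$ and $L\in\Lat\fA$, write $\fJ L$ for the closed span of
$\{Bx : B\in\fJ,\ x\in L\}$. If $L=\fA[h]$, then $\fJ L=\ol{\fJ h}$.

Now let $H$ be a reproducing kernel Hilbert space on a set $X$, with kernel
$k(\lambda,\mu)=\ip{k_\mu,k_\lambda}$ and multiplier algebra $\fM(H)$.
As usual no $k_\lambda$ is zero, so that a multiplier $f$ may be identified with
its operator $M_f$. The evaluations
$f(\lambda)=\ip{M_fk_\lambda,k_\lambda}/\|k_\lambda\|^2$ are weak-$*$ continuous.
Let $\fA\subset\fM(H)$ be a dual algebra, and let $\fJ_E$ be the ideal of
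functions in $\fA$ that are zero on $E\subset X$.

Fix $L=\fA[h]$ and $\lambda\in X$. Since
$\fJ_\lambda=\{f-f(\lambda):f\in\fA\}$, a vector $v\in L$ lies in
$L\ominus\fJ_\lambda L$ if and only if
\begin{equation}\label{E:kernel}
 \ip{fh,v}=f(\lambda)\ip{h,v} \quad\text{for all } f\in\fA .
\end{equation}
Such a vector is determined by the number $\ip{h,v}$, so this space has
dimension at most one.

\begin{defn}
Let $k^L_\lambda$ be a vector spanning $L\ominus\fJ_\lambda L$, and put
$k^L(\lambda,\mu)=\ip{k^L_\mu,k^L_\lambda}$.
When $h(\lambda)\ne0$ we take $k^L_\lambda=P_Lk_\lambda$, which is a non-zero
solution of \eqref{E:kernel}.
\end{defn}

Up to non-zero scalars, these are the kernels of \cite{DH11}.
The scalars do not matter. Indeed, expanding the squares shows that the Pick
matrix $\big[(1-w_i\ol{w_j})k^L(\lambda_i,\lambda_j)\big]$ is positive
semidefinite if and only if
\begin{equation}\label{E:pick}
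 \Big\|\sum_{i=1}^n \ol{w_i}\,v_i\Big\| \le \Big\|\sum_{i=1}^n v_i\Big\|
 \quad\text{for all } v_i\in\bC k^L_{\lambda_i}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interpolation with property $\bA_1(1)$}\label{S:A1}

A dual algebra $\fA$ has \emph{property $\bA_1(1)$} if each weak-$*$ continuous
functional $\phi$ on $\fA$ of norm less than $1$ can be written as
\[
 \phi(A)=\ip{Ah,y} \quad\text{with}\quad \|h\|\,\|y\|<1 .
\]
If $h$ can always be taken from a set $S\subset H$, we say that $\fA$ has
$\bA_1(1)$ \emph{over $S$}.

With $S=H$, the next theorem is \cite[Corollary~3.5]{DH11}. When $S$ consists of
the functions with no zero among the nodes, it is \cite[Theorem~3.6]{DH11}.
The convex set in the proof is an interpolation body in the sense of
\cite{CLW92}.

\begin{thm}[Davidson--Hamilton]\label{T:pick}
Let $\fA$ be a dual algebra of multipliers with $\bA_1(1)$ over $S$.
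Suppose that $\fA$ separates $\lambda_1,\dots,\lambda_n\in X$, and let
$w_1,\dots,w_n\in\bC$. The following are equivalent.
\begin{enumerate}
\item Some $f\in\fA$ with $\|M_f\|\le1$ satisfies $f(\lambda_i)=w_i$ for all $i$.
\item $\big[(1-w_i\ol{w_j})k^L(\lambda_i,\lambda_j)\big]\ge0$ for every
$L\in\CycLat\fA$.
\item The same inequality holds for every $L=\fA[h]$ with $h\in S$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let $L=\fA[h]$ and $v_i\in\bC k^L_{\lambda_i}$.
By \eqref{E:kernel}, $\ip{fgh,v_i}=w_i\ip{gh,v_i}$ for all $g\in\fA$.
So the contraction $P_LM_f^*$ sends $v_i$ to $\ol{w_i}v_i$, which gives
\eqref{E:pick} and hence (2). Clearly (2) implies (3).

Suppose that (3) holds and (1) fails. The set
\[
 \big\{(f(\lambda_1),\dots,f(\lambda_n)) : f\in\fA,\ \|M_f\|\le1\big\}
 \subset\bC^n
\]
is compact, convex and balanced, and it misses $(w_1,\dots,w_n)$.
Hence there are scalars $c_i$ such that $\sum c_iw_i=1$, while
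$\phi(f)=\sum c_if(\lambda_i)$ has norm less than $1$ on $\fA$.
Write $\phi(f)=\ip{fh,y}$ with $h\in S$ and $\|h\|\,\|y\|<1$, and let $L=\fA[h]$.

As $\fA$ is a unital algebra separating the nodes, it contains functions $p_i$
with $p_i(\lambda_j)=\delta_{ij}$. Put $v_i=P_LM_{p_i}^*y$. Then
\[
 \ip{fh,v_i}=\phi(p_if)=c_if(\lambda_i) \quad\text{for all } f\in\fA .
\]
Taking $f=1$ gives $\ip{h,v_i}=c_i$, so $v_i\in\bC k^L_{\lambda_i}$ by
\eqref{E:kernel}. Summing over $i$ gives $\sum v_i=P_Ly$.
Now \eqref{E:pick} yields the contradiction
\[
 1=\sum c_iw_i=\Big\langle h,\sum\ol{w_i}\,v_i\Big\rangle
 \le\|h\|\,\|P_Ly\|<1 . \qedhere
\]
\end{proof}

Next is the distance formula \cite[Theorem~3.3]{DH11}, in which $\fA$ need not be
commutative. The case $\fJ=\fJ_E$ is the identity by which NP families are
defined in \cite{DH11}. The method is that of \cite{Sar67,DH11}; compare also
\cite{HN82,KL86}.

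\begin{thm}[Davidson--Hamilton]\label{T:dist}
Let $\fA$ be a dual algebra with $\bA_1(1)$, and let $\fJ$ be a weak-$*$ closed
ideal of $\fA$. Put $N_L=L\ominus\fJ L$. Then for every $A\in\fA$,
\[
 \dist(A,\fJ)=\sup_{L\in\CycLat\fA}\|P_{N_L}A^*|_{N_L}\|
 =\sup_{L\in\Lat\fA}\|P_{N_L}A^*|_{N_L}\| .
\]
\end{thm}

\begin{proof}
Identify $N_L$ with $L/\fJ L$. Then $P_{N_L}A^*|_{N_L}$ is the adjoint of the
operator $A_L$ that $A$ induces on this quotient. Elements of $\fJ$ induce zero,
so $\|A_L\|\le\dist(A,\fJ)$ for all $L\in\Lat\fA$.

Let $\phi$ be a weak-$*$ continuous functional with $\phi|_\fJ=0$ and
$\|\phi\|<1$. Factor it with $\|h\|,\|y\|\le1$, and let $L=\fA[h]$. Then
\[
 |\phi(A)|=\inf_{B\in\fJ}|\ip{(A-B)h,y}|\le\dist(Ah,\fJ h)\le\|A_L\| .
\]
By the Hahn--Banach theorem, the supremum of the left side over all such $\phi$
is $\dist(A,\fJ)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
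\section{Complete NP spaces}\label{S:CNP}

A kernel is a \emph{complete NP kernel} if its own Pick matrix decides every
matrix-valued interpolation problem in $\fM(H)$. We call it \emph{irreducible}
if it never takes the value zero. The following description can be found in
\cite[Theorem~3.1]{AMc00} and the discussion after it.

\begin{thm}[McCullough, Quiggin, Agler--McCarthy]\label{T:MQ}
Let $k$ be an irreducible complete NP kernel on $X$, and fix $z_0\in X$.
There are a zero-free function $\delta$, a Hilbert space $\K$ and rows
$b(z)\in\B(\K,\bC)$, with $\|b(z)\|<1$ and $b(z_0)=0$, such that
\[
 k(z,w)=\frac{\delta(z)\ol{\delta(w)}}{1-b(z)b(w)^*} .
\]
\end{thm}

Division by $\delta$ is a unitary map onto the space with kernel
$(1-b(z)b(w)^*)^{-1}$. It intertwines the multiplication operators and preserves
zero sets. So from now on we assume that $H$ has this kernel.

For a Hilbert space $\E$, the elements of $H\otimes\E$ are $\E$-valued functions,
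and $\|F(z)\|^2\le k(z,z)\|F\|^2$. An operator-valued multiplier $\Theta$
satisfies $M_\Theta^*(k_z\otimes e)=k_z\otimes\Theta(z)^*e$, and therefore
$\|\Theta(z)\|\le\|M_\Theta\|$.
We need the standard solution of Gleason's problem, which takes the place of
division by $z$ in Hardy space.

\begin{lem}\label{L:divide}
The function $b\otimes I$ is a contractive multiplier from
$H\otimes\K\otimes\E$ to $H\otimes\E$. If $R\in H\otimes\E$ and $R(z_0)=0$, then
$R=(b\otimes I)Q$ for some $Q\in H\otimes\K\otimes\E$ with $\|Q\|=\|R\|$.
\end{lem}

\begin{proof}
Since $k_{z_0}=1$, the map $Pg=g(z_0)1$ is the orthogonal projection onto the
constants. Set $Dk_w=k_w\otimes b(w)^*$. Then
\[
 \ip{Dk_w,Dk_z}=k(z,w)\,b(z)b(w)^*=k(z,w)-1=\ip{(I-P)k_w,k_z}.
\]
So $D$ extends to a contraction from $H$ to $H\otimes\K$ with $D^*D=I-P$.
Its definition shows that $D^*$ is multiplication by $b$.
Since $(P\otimes I)R=0$, we may take $Q=(D\otimes I)R$.
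\end{proof}

The next statement is \cite[Theorem~1.1]{JM19} without the assertion that $h$ is
cyclic. For our application, cyclicity will be supplied by the proof of
Corollary~\ref{C:A1}.

\begin{thm}[Jury--Martin]\label{T:factor}
Every $F\in H\otimes\E$ factors as $F=\Phi h$, where $h\in H$ satisfies
$\|h\|\le\|F\|$ and $\Phi$ is a contractive multiplier from $H$ to $H\otimes\E$.
\end{thm}

\begin{proof}
We may assume that $\E\ne0$. Start with $F_0=F$ and $\E_0=\E$.
Given $F_n\in H\otimes\E_n$, choose an orthogonal decomposition
$\E_n=\bC\oplus\E_n'$ whose first summand contains $F_n(z_0)$.
Then $F_n=h_n\oplus R_n$, where $h_n\in H$ and $R_n(z_0)=0$.
Write $R_n=(b\otimes I)Q_n$ as in Lemma~\ref{L:divide}, and define
\[
 F_{n+1}=h_n\oplus Q_n, \qquad \E_{n+1}=\bC\oplus(\K\otimes\E_n') .
\]
Thus $\|F_{n+1}\|=\|F_n\|=\|F\|$, and $F_n=B_nF_{n+1}$ for the contractive
multiplier $B_n=1\oplus(b\otimes I)$.

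Fix $z\in X$. Since $\|R_n(z)\|\le\|b(z)\|\,\|Q_n(z)\|$, we have
\[
 \|F_{n+1}(z)\|^2-\|F_n(z)\|^2 \ge \big(1-\|b(z)\|^2\big)\|Q_n(z)\|^2 .
\]
So the sequence $\|F_n(z)\|^2$ increases. It is bounded by $k(z,z)\|F\|^2$, so
its increments tend to zero. Hence $Q_n(z)\to0$, and therefore $R_n(z)\to0$.

Let $\Phi_n$ be the first column of $B_0\cdots B_{n-1}$ with respect to
$\E_n=\bC\oplus\E_n'$. It is a contractive multiplier from $H$ to $H\otimes\E$.
From $F=B_0\cdots B_{n-1}(h_n\oplus R_n)$ we get
\begin{equation}\label{E:approx}
 \|F(z)-\Phi_n(z)h_n(z)\|\le\|R_n(z)\|\longrightarrow0 .
\end{equation}
Pass to a subnet along which $h_n\to h$ weakly and $M_{\Phi_n}\to T$ in the weak
operator topology. Then $\|h\|\le\|F\|$ and $\|T\|\le1$. Put $\Phi=T1$.
At each point, $\Phi_n(z)\to\Phi(z)$ weakly, so $T=M_\Phi$.
Since also $h_n(z)\to h(z)$, \eqref{E:approx} gives $F=\Phi h$.
\end{proof}

We can now prove \cite[Corollary~5.3]{DH11}. As in \cite{AHMR}, the multiplier
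$\Phi$ is moved across an inner product. A function is called \emph{outer} if it
is cyclic for $\fM(H)$.

\begin{cor}\label{C:A1}
Every dual algebra $\fA$ of multipliers on an irreducible complete NP space has
$\bA_1(1)$ over the set of zero-free outer functions.
\end{cor}

\begin{proof}
Let $\phi$ be weak-$*$ continuous on $\fA$ with $\|\phi\|<1$. The predual of
$\fA$ is a quotient of the trace class, so $\phi$ is given by an operator of
trace norm less than $1$. Its singular value decomposition provides
$F,G\in H\otimes\ell^2$ with
\[
 \phi(f)=\ip{fF,G}, \qquad \|F\|<1,\quad \|G\|<1 .
\]
Replace $F$ by $F\oplus\ep1$ and $G$ by $G\oplus0$, where $\ep>0$ is small enough
to keep $\|F\|<1$. Write $F=\Phi h$ by Theorem~\ref{T:factor}. Then
\[
 \phi(f)=\ip{\Phi fh,G}=\ip{fh,M_\Phi^*G}
 \quad\text{and}\quad \|h\|\,\|M_\Phi^*G\|<1 .
\]

The last coordinate of $F=\Phi h$ reads $\ep=\psi h$ with $\psi\in\fM(H)$.
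So $h$ has no zeros, and $\fM(H)h\supset\fM(H)$.
The function $b(\cdot)b(w)^*$ has multiplier norm at most $\|b(w)\|<1$, so each
$k_w=\sum_{m\ge0}(b(\cdot)b(w)^*)^m$ belongs to $\fM(H)$.
Thus $\fM(H)$ is dense in $H$, and $h$ is outer.
\end{proof}

Combining this with Theorem~\ref{T:pick} gives \cite[Theorem~5.5]{DH11}.

\begin{thm}[Davidson--Hamilton]\label{T:CNP}
Let $\fA$ be a dual algebra of multipliers on an irreducible complete NP space,
and suppose that it separates $\lambda_1,\dots,\lambda_n$. A function in the unit
ball of $\fA$ takes the values $w_1,\dots,w_n$ at these points if and only if
\[
 \Big[(1-w_i\ol{w_j})\ip{P_Lk_{\lambda_j},k_{\lambda_i}}\Big]\ge0
\]
whenever $L=\fA[h]$ with $h$ zero-free and outer. In that case the inequality
holds for all $L\in\CycLat\fA$.
\end{thm}

The last sentence follows from \eqref{E:pick}, because $P_Lk_\lambda$ always
satisfies \eqref{E:kernel}.

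Only the form of the kernel entered these proofs, and no interpolation property
of $H$ was used. In particular, taking $\fA=\fM(H)$, so that $L=H$ for every
outer $h$, reproves Pick's theorem for Hardy space and for Drury-Arveson space.

\begin{rem}
A general complete NP space is an orthogonal sum of irreducible ones, supported
on the parts of a partition of $X$ \cite[Lemma~1.1]{AMc00}.
Applying Theorem~\ref{T:factor} on each part shows that it holds for the sum.
The proof of Corollary~\ref{C:A1} then gives $\bA_1(1)$, with any sufficiently
small $u\in H$ in place of $\ep1$. The resulting $h$ is non-zero wherever $u$ is.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matrix-valued Data}\label{S:matrix}

Let $\fA$ be a dual algebra of multipliers on any reproducing kernel Hilbert
space $H$, and let $\fA^{(s)}=\fA\otimes I_s$ be its $s$-fold ampliation.
The algebra $\M_r(\fA^{(s)})$ contains the scalar matrix units, so its invariant
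subspaces are the spaces $L\otimes\bC^r$ with $L\in\Lat\fA^{(s)}$.
If it has $\bA_1(1)$, then Theorem~\ref{T:dist} gives
\begin{equation}\label{E:matrix}
 \dist\big([f_{ij}],\M_r(\fJ_E)\big)=
 \sup_{L\in\Lat\fA^{(s)}}
 \Big\|\big[P_{N_L}M_{f_{ij}}^{(s)}|_{N_L}\big]\Big\| ,
\end{equation}
where $N_L=L\ominus\fJ_E^{(s)}L$. This is \cite[Theorem~7.2]{DH11}.

On a complete NP space, the hypothesis holds with $s=r$. For Hardy space this was
deduced from the Beurling-Lax-Halmos theorem in \cite[Lemma~7.4]{DH11}.
Davidson and Shamovich \cite[Proposition~4.1]{DS18} proved it for Drury-Arveson
space by means of $\fL_d$. The iteration of Section~\ref{S:CNP} covers both.

\begin{thm}\label{T:matrix}
If $\fA$ is a dual algebra of multipliers on an irreducible complete NP space,
then $\M_r(\fA^{(r)})$ has $\bA_1(1)$. Hence \eqref{E:matrix} holds with $s=r$.
\end{thm}

\begin{proof}
As in Corollary~\ref{C:A1}, a weak-$*$ continuous functional of norm less than
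$1$ has the form
\[
 \phi([f_{ij}])=\sum_{i,j=1}^r\ip{f_{ij}F^j,G^i},
\]
where $F^j,G^i\in H\otimes\ell^2$ satisfy $\sum\|F^j\|^2<1$ and
$\sum\|G^i\|^2<1$.

Run the proof of Theorem~\ref{T:factor} on $F^1,\dots,F^r$ together.
At each stage, split $\E_n=\bC^r\oplus\E_n'$ so that the first summand contains
all $r$ vectors $F_n^j(z_0)$, and put $\E_{n+1}=\bC^r\oplus(\K\otimes\E_n')$.
The multipliers $B_n=I_r\oplus(b\otimes I)$ do not depend on $j$.
So \eqref{E:approx} holds for every $j$ with the same $\Phi_n$, now the first $r$
columns of $B_0\cdots B_{n-1}$. The values $h_n^j(z)$ lie in $\bC^r$, where weak
and norm convergence agree, so the passage to the limit is unchanged.

We obtain one contractive multiplier $\Phi$ from $H\otimes\bC^r$ to
$H\otimes\ell^2$, and vectors $h^j\in H\otimes\bC^r$, with $F^j=\Phi h^j$ and
$\|h^j\|\le\|F^j\|$. Therefore
\[
 \phi([f_{ij}])=\sum_{i,j=1}^r\ip{f_{ij}h^j,M_\Phi^*G^i},
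\]
and both $(h^j)_j$ and $(M_\Phi^*G^i)_i$ have norm less than $1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
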